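\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand\bib[1]{\bibitem[#1]{#1}}
\newcommand\E{\mathcal{E}}
\newcommand\G{\mathcal{G}}
\newcommand\g{\mathfrak{g}}
\newcommand\mm{\mathfrak{m}}
\newcommand\La{\Lambda}
\newcommand\op[1]{\mathop{\rm #1}\nolimits}
\newcommand\ot{\otimes}
\newcommand\p{\partial}
\newcommand\R{{\mathbb R}}
\newcommand\z{\sigma}

\begin{document}

\title[Poincar\'e function of transitive pseudogroups]{Poincar\'e function of transitive pseudogroup actions: a counterexample and a short proof of a corrected theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lie pseudogroup, differential invariants, Poincar\'e function, Arnold's conjecture, Dickson's lemma}

\begin{abstract}
A theorem of B.\,Kruglikov asserts that the Poincar\'e function of a transitive algebraic pseudogroup action is rational, with no pole other than $z=1$, outside a set of jets of infinite codimension. We show that this is false: even rationality can fail on a set of finite codimension. We then prove the assertion with one clause changed. The exceptional set is nowhere dense in the equation and on each of its solutions, and its complement consists of finitely many algebraic strata. The argument is elementary and includes a short proof of the weak form of Arnold's conjecture.
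\end{abstract}

\maketitle

%%%%%%%%%
\section*{Introduction}

The Poincar\'e function of a local classification problem records how the number of moduli grows with the order of jets. Let a pseudogroup $G$ on a manifold $M$ preserve a differential equation $\E\subset J^\infty_n(M)$ on $n$-dimensional submanifolds. For an infinite jet $a=\{a_k\}\in\E$ denote by $s_k$ the codimension of the orbit $G\cdot a_k$ in $\E^k$, and put
$$
P(a;z)=\sum_{k=0}^\infty h_kz^k,\qquad h_k=s_k-s_{k-1},\quad s_{-1}=0.
$$
The numbers $s_k$ agree for $k\gg1$ with a polynomial of degree $\le n$ exactly when
\begin{equation}\label{PR}
P(a;z)=\frac{R(z)}{(1-z)^d},\qquad R\ \text{a polynomial},\quad d\le n.
\end{equation}

V.\,Arnold asked whether such series are rational outside a set of infinite codimension \cite[Problem 1994-24]{A}. The weak form of this conjecture concerns generic jets only, and it is settled. R.\,Sarkisyan \cite{Sar}, see also \cite{SSh}, constructed a domain in the space of infinite jets that is made of finitely many open sets, each with one rational Poincar\'e series. B.\,Kruglikov and V.\,Lychagin \cite{KL} obtained \eqref{PR} on a Zariski open part of an irreducible algebraic equation, for algebraic $G$ transitive on $M$.

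The main theorem of \cite{K} (Theorem 3 there) asserts the following strong form.
\begin{itemize}
\item[(S)] {\it If $G$ and $\E$ are algebraic and $G$ is transitive on $M$, then the complement of some set $\Sigma\subset\E$ of infinite codimension splits into algebraic strata, on each of which $P(a;z)$ is a fixed function of the form \eqref{PR}.}
\end{itemize}
We cannot offer a simpler proof of (S) at full strength, because (S) is false. Instead we do three things:
\begin{enumerate}
\item Disprove (S), already for $\E=J^\infty_n(M)$, see Proposition \ref{P1} and Theorem \ref{T1};
\item Give a short proof of the weak form \cite[Theorem 26]{KL}, \cite[Theorem 1]{K}, see Theorem \ref{T2};
\item Prove (S) with the clause $\op{codim}\Sigma=\infty$ replaced by nowhere density of $\Sigma$ in $\E$ and on every solution of $\E$, see Theorem \ref{T3}. Finitely many strata suffice, and $G$ need not be algebraic.
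\end{enumerate}

The proofs in \cite{KL,K} go through Rosenlicht's quotients and the vanishing of Spencer cohomology. We use neither, and we construct no invariants. The dimension of an orbit is the rank of a family of linear forms on the Lie algebra of $G$. Relations among these forms can be differentiated, so their leading terms make up a monomial module, and it remains to count monomials.

The tools have a long history. Counting by leading terms goes back to Riquier and Janet and underlies Kolchin's dimension polynomial \cite{Ko}. Gr\"obner bases were applied to free pseudogroup actions by Olver and Pohjanpelto \cite{OP}, and an algorithm for the Poincar\'e series is given in \cite{Sar}. Differentiation by means of brackets is standard for transitive Lie algebras \cite{SS}. Proposition \ref{P2} is modelled on the generic freeness lemma of Hochster and Roberts \cite{HR}. Lemma \ref{L3} adapts the classical proof of the Ritt--Raudenbush basis theorem, see \cite{Ko}, to non-commuting derivations. The device of encoding a Diophantine equation by Euler operators, used in Theorem \ref{T1}, is known from Denef and Lipshitz \cite{DL}. To our knowledge, Theorems \ref{T1} and \ref{T3} are new.

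Items (1), (2), (3) occupy Sections \ref{S1}, \ref{S2}, \ref{S3} respectively. Section \ref{S4} comments on what remains of the conjecture.

%%%%%%%%
\section{On the strong form of Arnold's conjecture}\label{S1}

\subsection{The setup}\label{S11}

We keep the conventions of \cite{K,KL}. Let $m=\dim M$ and let $J^k=J^k_n(M)$ be the space of $k$-jets of $n$-dimensional submanifolds. A differential equation $\E$ is the projective limit of submanifolds $\E^k\subset J^k$, where $\E^0=M$, the maps $\E^{k+1}\to\E^k$ are surjective submersions, and $\E^{k+1}$ lies in the prolongation of $\E^k$. Manifolds have pure dimension; components of different dimensions are to be treated separately. The equation is algebraic if the fibers of $\E^k\to M$ are algebraic, and irreducible if they are irreducible.

Let $G$ be a Lie pseudogroup transitive on $M$, and let $\G$ be its Lie algebra sheaf. As in \cite{K}, we do not distinguish local and formal transformations. Thus $G$ preserves $\G$ and contains the local flows of $\G$, and the tangent space to the orbit $G\cdot a_k$ is $\Delta_k=\{X^{(k)}_{a_k}:X\in\G\}$. In particular, $\G$ spans $TM$. We write
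$$
r_k(a)=\dim\Delta_k,\qquad\text{so that}\quad s_k=\dim\E^k-r_k(a).
$$

Take local coordinates $x^1,\dots,x^n,u^1,\dots,u^{m-n}$ on $M$, with jet coordinates $u^j_\z$ and total derivatives $D_i$. The prolongation of $X=\sum\xi^i\p_{x^i}+\sum\eta^j\p_{u^j}$ is
\begin{equation}\label{prol}
X^{(\infty)}=\sum_i\xi^iD_i+\sum_{j,\z}D_\z(Q^j)\,\p_{u^j_\z},\qquad Q^j=\eta^j-\sum_iu^j_i\,\xi^i.
\end{equation}

In both examples below $\E=J^\infty$, $m=n+1$, and $a$ is the jet at the origin of a graph $u=U(x)$. Let $\mm$ be the maximal ideal of $\R[[x]]$. By \eqref{prol} and transitivity, $s_k$ is the codimension in $\mm/\mm^{k+1}$ of the space of all $Q|_{u=U(x)}$ with $X\in\G$, $X(0)=0$.

The set of all infinite jets over a given $a_l\in J^l$ has finite codimension, so it cannot lie in $\Sigma$. To refute (S) it is therefore enough to violate \eqref{PR} at all points of one such set.

\subsection{An example with other poles}\label{S12}

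Consider the pseudogroup
$$
G:\ (x,u)\mapsto(\tilde x,\tilde u)=(x+f(u),\,u+c)
$$
acting on curves in $\R^2$. It is transitive, and its Lie equations $\tilde x_x=\tilde u_u=1$, $\tilde u_x=0$ are algebraic.

\begin{prop}\label{P1}
If $U(x)$ vanishes at $0$ to order exactly $p\ge1$, then
$$
P(a;z)=\frac z{1-z}-\frac{z^{2p-1}}{1-z^p}.
$$
In particular, $P$ has a pole at $z=-1$ everywhere on the set $\{u_x=0,\ u_{xx}\ne0\}$ of codimension one.
\end{prop}

\begin{proof}
The fields of $\G$ vanishing at the origin are $f(u)\p_x$ with $f(0)=0$, and for them $Q=-f(U)U'$. The series $U^jU'$, $j\ge1$, have the distinct orders $2p-1,3p-1,\dots$ Hence $h_k=0$ for these $k$ and for $k=0$, while $h_k=1$ for all other $k$.
\end{proof}

This example also locates the gap in \cite{K}. There (S) is deduced from \cite[Theorem 2]{K}, which extends the weak form to ``generalized equations'', that is, to conditions imposed without their prolongations. The proof takes the spaces $\varpi_k=\op{Ker}(\Delta_k\to\Delta_{k-1})$ to form a Spencer $\delta$-complex for large $k$ at generic points. But at the generic points of the invariant generalized equation $\{u_x=0\}$ we have $\varpi_{2j}=0$ and $\varpi_{2j+1}\ne0$ for all $j\ge1$. Since $\delta$ is injective on $\varpi_{2j+1}$, this complex is not defined. Theorem 2 of \cite{K} fails here as well.

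\subsection{An example without rationality}\label{S13}

Allowing poles at roots of unity does not save (S). On $\R^6(x_1,x_2,y_0,y_1,y_2,u)$ consider the pseudogroup $G$ of transformations
$$
(x_1+c_1,\ x_2+c_2,\ y_0+f,\ y_1+f_{x_1},\ y_2+f_{x_2x_2},\ u+c_3),\qquad f=f(x_1,x_2).
$$
It is transitive. A map $\varphi$ belongs to $G$ if and only if $\varphi-\op{id}$ solves a fixed linear system with constant coefficients. Hence the $k$-jets of $G$ form an affine subspace of $J^k(\R^6,\R^6)$, and $G$ is a connected algebraic Lie pseudogroup. Let it act on hypersurfaces $u=U(x,y)$, so that $n=5$.

\begin{theorem}\label{T1}
For every $a\in J^\infty_5(\R^6)$ over the $4$-jet at the origin of the hypersurface $u=\frac12y_0^2+x_1y_1-x_2^2y_2$ we have
$$
P(a;z)=\frac1{(1-z)^5}-\frac1{(1-z)^2}+2z+(1-z)\sum_{q=2}^\infty z^{q^2}.
$$
This function is not rational.
\end{theorem}

\begin{proof}
The fields of $\G$ vanishing at the origin are $X_f=f\p_{y_0}+f_{x_1}\p_{y_1}+f_{x_2x_2}\p_{y_2}$ with $f(0)=f_{x_1}(0)=f_{x_2x_2}(0)=0$, and $Q=-X_f(U)$. The series $U$ is prescribed modulo $\mm^5$. So if $f$ vanishes to order $j$, then
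\begin{equation}\label{XfU}
X_f(U)\equiv Tf+y_0f\mod\mm^{j+2},\qquad T=x_1\p_{x_1}-x_2^2\p_{x_2}^2.
\end{equation}
We have $T(x_1^px_2^q)=(p+q-q^2)\,x_1^px_2^q$. Thus the kernel of $T$ on forms of degree $k$ has dimension $\epsilon_k=1$ if $k$ is a square, and $\epsilon_k=0$ otherwise.

Let $k\ge2$. By \eqref{XfU} the class of $X_f(U)$ modulo $\mm^{k+1}$ depends only on the $k$-jet of $f$, which runs over a space of dimension $\binom{k+2}2-3$. Write $f=f_j+f_{j+1}+\dots$ in homogeneous parts, with $f_j\ne0$.

If $j<k$, the class is nonzero. Indeed, its part of degree $j+1$ is $Tf_{j+1}+y_0f_j$, and $Tf_{j+1}$ does not contain $y_0$. If $j=k$, the class is $Tf_k$. So the kernel of $f\mapsto X_f(U)$ on $k$-jets has dimension $\epsilon_k$ (when $\epsilon_k=1$ we have $k\ge4$, and the three conditions at $0$ hold automatically). Therefore
$$
s_k=\binom{k+5}5-1-\left[\binom{k+2}2-3-\epsilon_k\right],\qquad k\ge2.
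$$
Moreover $s_0=0$, and $s_1=5$ because $Tx_2=0$. Summing $P=(1-z)\sum s_kz^k$ gives the formula.

The coefficients of $\sum z^{q^2}$ contain arbitrarily long runs of zeros but are not eventually zero. Hence they satisfy no linear recurrence, and $P$ is not rational.
\end{proof}

If orbit codimensions are measured inside a stratum of finite codimension, as in the worked example of \cite{K}, then $P$ changes by a polynomial. Both counterexamples persist under that convention.

%%%%%%%%
\section{On computation of the orbit dimensions}\label{S2}

We return to an arbitrary transitive $G$. Besides Hilbert's basis theorem we need two textbook facts, see \cite{E}.
\begin{itemize}
\item {\it Dickson's lemma.} In a finite disjoint union of copies of $\mathbb{Z}_{\ge0}^m$, every subset closed under increasing the coordinates is generated by finitely many elements. Hence every nonempty family of such subsets has a maximal member.
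\item {\it Hilbert's theorem.} For a finitely generated graded module over $\R[x^1,\dots,x^n]$, the total dimension of the components of degree $\le k$ is a polynomial in $k$ for $k\gg1$. Its degree is at most $n$, and for a nonzero module it equals the dimension of the complex support.
\end{itemize}

\subsection{Stable sets}\label{S21}

Fix $o\in M$. Let $F$ be the fiber of $J^\infty$ over $o$, let $\E_o=\E\cap F$, and let $G_o$ be the stabilizer of $o$. By transitivity, $G$-invariant subsets of $J^\infty$ correspond to $G_o$-invariant subsets of $F$. We give $F$ the Zariski topology, whose base consists of the preimages of Zariski open subsets of the fibers $J^l_o$.

Choose coordinates $(x,u)$ centered at $o$, and fields $X_1,\dots,X_m\in\G$ whose values at $o$ are $\p_{x^1},\dots,\p_{x^n},\p_{u^1},\dots,\p_{u^{m-n}}$. The jets of graphs over the $x$-space form an open chart $F'\subset F$ with the ring of polynomials $B=\R[u^j_\z:|\z|\ge1]$. Finitely many such charts cover $F$. For $i\le n$ put
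$$
\nabla_i=X_i^{(\infty)}+\sum_ju^j_i\,X_{n+j}^{(\infty)}-D_i.
$$
At points of $F'$ this field projects to zero in $T_oM$, so it is a derivation of $B$. It moves the marked point along the submanifold and brings it back to $o$ by an element of $G$. Since prolonged fields do not raise the order,
\begin{equation}\label{nab}
\nabla_iu^j_\z=-u^j_{\z+1_i}+(\text{a polynomial in jets of order}\le|\z|).
\end{equation}

Call a set $S\subset F$ {\it stable\/} if, for every choice of coordinates and of the fields $X_i$, the ideal of all polynomials vanishing on $S\cap F'$ is preserved by $\nabla_1,\dots,\nabla_n$. The set $\{u_x=0\}$ in \S\ref{S12} is not stable.

\begin{lem}\label{L1}
The following sets are stable:
\begin{enumerate}
\item[(i)] unions, closures, $G_o$-translates and relatively open subsets of stable sets;
\item[(ii)] the fiber $\E_o$ of a $G$-invariant differential equation;
\item[(iii)] $F\cap(G\cdot j^\infty N)$, where $j^\infty N$ is the set of infinite jets of an $n$-dimensional submanifold $N\subset M$.
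\end{enumerate}
\end{lem}

\begin{proof}
(i) The first three cases are clear. For the last it suffices to treat, in a chart, the set $S\cap\{f\ne0\}$ with $S$ stable. If $b\in B$ vanishes there, then $fb$ vanishes on $S$, and so does $f\nabla_ib+b\nabla_if$. Hence $\nabla_ib$ vanishes on $S\cap\{f\ne0\}$.

(ii) Both $D_i$ and the prolonged fields of $\G$ are tangent to $\E$. So $\nabla_i$ is tangent to $\E_o$ on every finite jet-level.

(iii) The time-one flows of $\sum\lambda_iX_i$, for small $\lambda\in\R^m$, give a smooth family $g_p\in G$, defined for $p$ near $o$, with $g_p(o)=p$ and $g_o=\op{id}$. A point of our set in $F'$ is the jet at $o$ of a translate $N'$ of a piece of $N$. Let $p(s)$ be the curve in $N'$ over the $x^i$-axis. The jets at $o$ of $g_{p(s)}^{-1}N'$ form a curve in our set, and its initial velocity is $-\nabla_i$.
\end{proof}

\subsection{Prolongation of relations}\label{S22}

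Fix a chart and a stable set $S\subset F'$. Let $\g$ be the Lie algebra of Taylor series at $o$ of the fields from $\G$. We straighten the universal formal submanifold by the substitution
$$
t^j=u^j-U^j(x),\qquad U^j(x)=\sum_{|\z|\ge1}u^j_\z\,\frac{x^\z}{\z!}\in B[[x]].
$$
Then $y=(y^1,\dots,y^m)=(x,t)$ is a second coordinate system of the ring $B[[x,u]]$. Every formal vector field $X$ with coefficients in $B$ expands as
$$
X=\sum_\mu c_\mu(X)\,\mu,\qquad \mu=y^\kappa\p_{y^l},\quad c_\mu(X)\in B.
$$

The {\it degree\/} of the monomial $\mu$ is $|\mu|=|\kappa|$. Its {\it weight\/} $w(\mu)\ge-1$ is computed by giving $t^j$ weight $1$, $\p_{t^j}$ weight $-1$, and $x^i,\p_{x^i}$ weight $0$. Order the monomials by weight, then by degree, then lexicographically by $(\kappa,l)$. This is a well-ordering $\prec$. It is preserved under multiplication by $y^i$, and $\mu\prec y^i\mu$.

The ordering is chosen so that $\La_k=\{x^\z\p_{t^j}:|\z|\le k\}$ is an initial segment. For $X\in\g$ the series $X(t^j)|_{t=0}$ is the Taylor series of $Q^j$ along $u=U(x)$. So \eqref{prol} gives, for $a\in F'$,
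\begin{equation}\label{rank}
r_k(a)=\op{rank}\bigl\{c_\mu|_a\in\g^*:\ \mu\in\La_k\cup\{\p_{x^1},\dots,\p_{x^n}\}\bigr\}.
\end{equation}

A {\it relation\/} with leading term $b\,c_\mu$ is a finite sum $\rho=b\,c_\mu+\sum_{\nu\prec\mu}b_\nu c_\nu$, with coefficients in $B$, such that $\rho(X)$ vanishes on $S$ for all $X\in\g$.

\begin{lem}\label{L2}
If $b\,c_\mu$ is the leading term of a relation, then so is $b\,c_{y^i\mu}$ for each $i=1,\dots,m$.
\end{lem}

\begin{proof}
For $i\le n$ let $Y_i=X_i+\sum_ju^j_iX_{n+j}$. For $i>n$ let $Y_i=X_i$ and $\nabla_i=0$. Let $\nabla_i$ act on the coefficients of series in $(x,u)$, and consider the derivation $L_i=Y_i+\nabla_i$ of $B[[x,u]]$. A field $X\in\g$ has real coefficients in these coordinates. Hence $[L_i,X]=[Y_i,X]$, which lies in the $B$-span of $\g$.

Now compute the same bracket in the coordinates $y$. For $i\le n$, formula \eqref{prol} says that $\nabla_iU^j=Y_i(t^j)|_{t=0}$. So $L_i(t^j)=Y_i(t^j)-\nabla_iU^j$ vanishes at $t=0$. For all $i,l$ the constant term of $L_i(y^l)$ is $\delta_i^l$. Therefore
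$$
L_i=\nabla_i'+\p_{y^i}+W_i,
$$
where $\nabla_i'$ applies $\nabla_i$ to the coefficients of series in $y$, and all monomials of the vector field $W_i$ have degree $\ge1$ and weight $\ge w(\p_{y^i})$. (For $i>n$ the condition on the weight is void.)

Under the bracket, weights add, while degrees add and drop by one. So a monomial $\lambda=y^\kappa\p_{y^l}$ occurs in $[W_i,\nu]$ only if $w(\nu)\le w(y^i\lambda)$ and $|\nu|\le|\lambda|$. There are finitely many such $\nu$, and they all precede $y^i\lambda$. Thus for $X\in\g$
$$
c_\lambda([L_i,X])-\nabla_i\bigl(c_\lambda(X)\bigr)=(\kappa_i+1)\,c_{y^i\lambda}(X)+\sum_{\nu\prec y^i\lambda}e_\nu\,c_\nu(X),
$$
where the sum is finite and $e_\nu\in B$ do not depend on $X$.

Let $\rho$ be the given relation and put $\rho'(X)=\rho([L_i,X])-\nabla_i(\rho(X))$. The first term vanishes on $S$ because $\rho$ is $B$-linear, and the second because $S$ is stable. By the last formula and the Leibniz rule, $\rho'$ is a relation whose leading term is a positive integer multiple of $b\,c_{y^i\mu}$.
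\end{proof}

\begin{prop}\label{P2}
Every nonempty stable set $S$ has a nonempty relatively open subset on which the whole sequence $\{r_k\}$ is constant. There $r_k$ agrees for $k\gg1$ with a polynomial in $k$ of degree $\le n$.
\end{prop}

\begin{proof}
By Lemma \ref{L1} we may assume that $S$ lies in a chart. For $a\in S$ let $\Pi(a)$ be the set of those $\mu$ for which some relation has leading term $b\,c_\mu$ with $b(a)\ne0$. By Lemma \ref{L2} this set is closed under multiplication by the $y^i$.

By Dickson's lemma we can choose a point $a'$ with maximal $\Pi=\Pi(a')$, and finitely many generators of $\Pi$. Let $f$ be the product of the corresponding coefficients $b$, so that $a'\in O=S\cap\{f\ne0\}$. By Lemma \ref{L2}, $f c_\mu$ is the leading term of a relation for every $\mu\in\Pi$. By maximality, $\Pi(a)=\Pi$ for all $a\in O$.

Let $A$ be the ring of functions on $O$ of the form $b/f^e$, $b\in B$. Regard the $c_\mu$ as linear maps $\g\to A$. We claim that the $c_\nu$ with $\nu\notin\Pi$ form a basis of the $A$-module spanned by all $c_\mu$. Induction along $\prec$ shows that each $c_\mu$ is an $A$-combination of the $c_\nu$ with $\nu\notin\Pi$, $\nu\preceq\mu$. A nontrivial dependence among the $c_\nu$, $\nu\notin\Pi$, multiplied by a high power of $f$, would give a relation. Its leading monomial would lie in $\Pi(a)\setminus\Pi$ for some $a\in O$, which is impossible. This proves the claim.

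Let $V\subset\g^*$ be the span of the Taylor coefficients in the original coordinates $(x,u)$. The change $(x,u)\leftrightarrow y$ is invertible over $B$ and fixes the origin. So the module just considered is $A\ot_\R V$. A basis of this module evaluates to a basis of $V$ at every point of $O$. Hence the forms $c_\nu|_a$, $\nu\notin\Pi$, are linearly independent for each $a\in O$.

Expand the $n$ forms $c_{\p_{x^i}}$ in our basis. This gives a matrix over $A$ with $n$ rows and finitely many nonzero columns. Let $C_k$ be this matrix with the columns from $\La_k$ replaced by zeros. Since $\La_k$ is an initial segment, \eqref{rank} becomes
$$
r_k(a)=\#(\La_k\setminus\Pi)+\op{rank}C_k(a),\qquad a\in O.
$$

The first term counts the monomials of degree $\le k$ outside a monomial submodule of $\R[x]^{m-n}$, so Hilbert's theorem applies to it. The matrix $C_k$ does not depend on $k\gg1$, so only finitely many different $C_k$ occur. Their ranks are lower semicontinuous. Hence they are all constant in a Zariski neighborhood of a point of $O$ at which their sum is maximal.
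\end{proof}

\subsection{A solution of the weak conjecture}\label{S23}

Let $g_k=\op{Ker}(T_{a_k}\E^k\to T_{a_{k-1}}\E^{k-1})$, $k\ge1$, be the symbols of an equation $\E$ at $a$. Each $g_{k+1}$ lies in the prolongation of $g_k$. So $\oplus g_k^*$ is a finitely generated graded module over the polynomials in $n$ variables; its support is the complex affine characteristic variety of $\E$. By Hilbert's theorem, $\dim\E^k$ is a polynomial of degree $\le n$ for $k\gg1$. Consequently,
\begin{equation}\label{impl}
\text{\it if $r_k(a)$ is a polynomial of degree $\le n$ for $k\gg1$, then \eqref{PR} holds at $a$.}
\end{equation}

\begin{theorem}\label{T2}
Let a transitive Lie pseudogroup $G$ preserve an irreducible algebraic differential equation $\E$. Then for some $l$ there is a dense invariant Zariski open subset of $\E^l$ over which $P(a;z)$ is a fixed function of the form \eqref{PR}. The order of its pole is at most the dimension of the complex affine characteristic variety of $\E$.
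\end{theorem}

\begin{proof}
Apply Proposition \ref{P2} to the stable set $\E_o$. The resulting open set contains the preimage of a nonempty Zariski open subset of some $\E^l_o$, which is dense by irreducibility. Take the union of its $G$-translates and use \eqref{impl}. The last claim follows from $0\le h_k\le\dim g_k$, which holds because $h_k=\dim g_k-\dim\varpi_k$ and $\varpi_k\subset g_k$.
\end{proof}

%%%%%%%%
\section{A generalization: stratified version of the conjecture}\label{S3}

We now iterate Proposition \ref{P2}. The set left after removing an open stratum need not be stable, so we pass to its largest stable subset. The next lemma shows that the process stops.

\subsection{A chain condition}\label{S31}

\begin{lem}\label{L3}
Every decreasing chain of closed stable subsets of $F$ terminates.
\end{lem}

\begin{proof}
It is enough to work in one chart. Call an ideal of $B$ {\it perfect\/} if it is radical and preserved by the $\nabla_i$, and let $\langle T\rangle$ be the smallest perfect ideal containing $T$. We show that every perfect ideal is $\langle T\rangle$ for a finite $T$, which implies the claim.

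If $J$ is perfect, then so is $J:p=\{q:pq\in J\}$. Indeed, this ideal is radical. If $pq\in J$, then $(p\nabla_iq)^2=p\nabla_iq\cdot\nabla_i(pq)-pq\,\nabla_ip\,\nabla_iq\in J$, so $p\nabla_iq\in J$.

Suppose that some perfect ideal is not finitely generated in this sense. By Zorn's lemma there is a maximal such ideal $I\ne B$. For each $b\notin I$ we then have $\langle I,b\rangle=\langle T_b,b\rangle$ with a finite $T_b\subset I$. Looking at $J:p$ we see that
\begin{equation}\label{col}
J\ \text{perfect},\quad T_b\subset J,\quad pb\in J\quad\Longrightarrow\quad pI\subset J.
\end{equation}
It suffices to find $b\notin I$ and a finite $T\subset I$ with $bI\subset\langle T\rangle$. Then \eqref{col} gives $p^2\in\langle T,T_b\rangle$ for all $p\in I$, so $I=\langle T,T_b\rangle$, a contradiction.

If $I$ is not prime, take $b,b'\notin I$ with $bb'\in I$. By \eqref{col}, the set $T=T_{b'}\cup\{bb'\}$ works.

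Let $I$ be prime. Order the variables $u^j_\z$ lexicographically by $(|\z|,\z,j)$. Call a variable $v=u^j_\z$ {\it dependent\/} if it is algebraic modulo $I$ over the earlier ones. Its minimal polynomial gives $p_v\in I$ that involves no later variable and has $b_v=\p p_v/\p v\notin I$. By repeated use of \eqref{nab}, for each derivative $v'=u^j_{\z+\z'}$, $\z'\ne0$, the ideal $\langle p_v\rangle$ contains an element
\begin{equation}\label{red}
b_vv'+(\text{a polynomial in the variables before }v').
\end{equation}
In particular $v'$ is dependent. By Dickson's lemma there are finitely many dependent variables of which all others are derivatives. Let $l$ bound their orders and let $b\notin I$ be the product of their $b_v$. Let $B_l\subset B$ be the ring of polynomials in jets of order $\le l$, and let $T$ be a finite set generating the ideal $I\cap B_l$ of $B_l$.

Given $p\in I$, use \eqref{red} to eliminate the dependent variables of order $>l$, starting from the last. We get $b^ep\equiv\tilde p$ modulo $\langle T\rangle$, where $\tilde p\in I$ is a polynomial over $B_l$ in the non-dependent variables of order $>l$. Modulo $I$ these variables are algebraically independent over $B_l$. So the coefficients of $\tilde p$ lie in $I\cap B_l$. Hence $b^ep\in\langle T\rangle$, and $bp\in\langle T\rangle$ since this ideal is radical.
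\end{proof}

\subsection{The stratification}\label{S32}

As usual, the Zariski topology on invariant sets is understood fiberwise.

\begin{theorem}\label{T3}
Let a Lie pseudogroup $G$ be transitive on $M$ and preserve an algebraic differential equation $\E\subset J^\infty_n(M)$. Then $\E$ is the disjoint union of an invariant set $\Sigma$ and finitely many invariant Zariski locally closed strata $\E_\alpha$ such that:
\begin{enumerate}
\item[(a)] on each $\E_\alpha$ the Poincar\'e function $P(a;z)=P_\alpha(z)$ does not depend on $a$ and has the form \eqref{PR};
\item[(b)] $\Sigma$ is Zariski nowhere dense in $\E$, and it meets every invariant algebraic differential equation $\E'\subset\E$ in a Zariski nowhere dense subset of $\E'$;
\item[(c)] on every smooth solution $N$ of $\E$, the points at which the jet of $N$ belongs to $\Sigma$ form a nowhere dense set.
\end{enumerate}
\end{theorem}

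\begin{proof}
Start with $Z_0=\E_o$. Suppose $Z_\alpha$ is nonempty, closed, stable and $G_o$-invariant. Proposition \ref{P2} gives a set $O_\alpha\subset F$, the preimage of a Zariski open subset of some $J^l_o$, such that $Z_\alpha\cap O_\alpha\ne\emptyset$ and the conclusion of the proposition holds on this intersection. Since the $r_k$ are invariant, we may replace $O_\alpha$ by the union of its $G_o$-translates. Put $\E_\alpha=G\cdot(Z_\alpha\cap O_\alpha)$. Then (a) holds by \eqref{impl}.

Let $Z_{\alpha+1}$ be the union of all stable subsets of $Z_\alpha\setminus O_\alpha$. By Lemma \ref{L1}(i) it is closed, stable and $G_o$-invariant. It is strictly smaller than $Z_\alpha$, so by Lemma \ref{L3} we reach the empty set in finitely many steps. Let $\Sigma=\E\setminus\cup_\alpha\E_\alpha$.

For a nonempty stable set $S\subset\E_o$, take the last $\alpha$ with $S\subset Z_\alpha$. By the definition of $Z_{\alpha+1}$,
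\begin{equation}\label{meet}
\emptyset\ne S\cap O_\alpha\subset\E_\alpha.
\end{equation}
By Lemma \ref{L1} this applies to every nonempty open subset $S$ of $\E_o$ or of $\E'_o$, which proves (b).

It also applies to $S=F\cap(G\cdot j^\infty N')$ for every nonempty open $N'\subset N$. The set $G\cdot O_\alpha$ is open in $J^\infty$ in the usual topology, because the family $g_p$ from the proof of Lemma \ref{L1} locally trivializes $J^l\to M$. By \eqref{meet}, the points of $N'$ with jets in $G\cdot O_\alpha$ form a nonempty open set, and their jets lie in $\E_\alpha$. This proves (c).
\end{proof}

%%%%%%%%
\section{Conclusion: what remains of the strong conjecture}\label{S4}

The exceptional set in Theorem \ref{T3} cannot be reduced in general. In the example of \S\ref{S12} there are two strata. The jets transversal to the lines $u=\op{const}$ have $P=0$, and the jets of these lines have $P=z/(1-z)$. The set $\Sigma$ consists of the tangencies of finite order. It has codimension one, and it meets each curve in isolated points. By Proposition \ref{P1}, formula \eqref{PR} fails at every point of $\Sigma$.

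Poles at other roots of unity were observed in \cite{KL} and \cite[Section 4]{K} for intransitive actions. Section \ref{S1} shows that transitivity on $M$ excludes neither such poles nor irrational series, because singular orbits reappear in jets of positive order. Our pseudogroups were built for this purpose. They do not decide Arnold's question for particular classical problems, such as that of vector fields at a singular point. They do show that a positive answer must use more than algebraicity and transitivity.

\end{document}
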